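\documentclass[aps,prd,reprint]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,bm,slashed}
\newcommand{\normord}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Radiative corrections of arbitrary order in the Yukawa model\\ from null-plane causal perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In null-plane causal perturbation theory, the radiative corrections of Yukawa's model are known to agree with those of instant dynamics at second order. We prove the equivalence at every order. For this purpose we modify the splitting formula, counting the subtractions by twist instead of by dimension. The new formula uses only the causal distribution, and gives exactly the covariant central solution of Epstein and Glaser, as a tempered distribution on the whole momentum space. No instantaneous term has to be removed and no zero-mode term has to be added. We also prove that, for massive fields, every solution of the null-plane axioms which is covariant under three kinematical generators and regular at purely transverse momenta is local and Lorentz covariant. Finally, we revisit the meson and fermion self-energies and show that the usual counting, if applied directly, leaves non-covariant terms in both.
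\end{abstract}

\maketitle

\section{Introduction}

Yukawa's model \cite{Yukawa} has long been the testing ground for the equivalence between light-front and instant dynamics. The formal argument of Chang and Yan \cite{ChangYan} does not settle that question for divergent amplitudes. Burkardt and Langnau \cite{Burkardt} found that non-covariant counter-terms are needed to recover rotational invariance. Karmanov, Mathiot and Smirnov \cite{Karmanov} showed how the regularized amplitudes depend on the orientation of the null plane, and Bakker, Boomsma and Ji \cite{Box} met light-front divergences even in the box diagram, which is covariantly finite. In general, as explained by Wilson \emph{et al.} \cite{Wilson}, light-front power counting allows counter-terms containing unknown functions of the longitudinal momenta.

Two positive results are especially close to ours. Ligterink and Bakker \cite{Ligterink} introduced the ``minus regularization'', a light-front version of Taylor's subtractions, with which Schoonderwoerd and Bakker \cite{Schoonderwoerd} recovered covariant one-loop amplitudes of Yukawa's model. Paston and Franke \cite{Paston} treated all orders. They work with longitudinal and transverse cut-offs, and find the counter-terms of the light-front Hamiltonian by comparison with the covariant diagrams. They leave aside the vacuum diagrams and the external momenta for which a partial sum of longitudinal components vanishes.

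A different route is the null-plane version \cite{APS,AP} of Epstein and Glaser's causal perturbation theory (CPT) \cite{EG,Scharf}. With it, Acevedo and Pimentel \cite{APYukawa} obtained the two second order self-energies of Yukawa's model and found them equal to those of instant dynamics. They later studied electrodynamics \cite{QED1,QED2,QED3}, where they showed that the gauge terms of the photon commutator do not contribute at any order. In Refs.~\cite{APYukawa,QED1,QED2} the splitting itself is compared with that of instant dynamics at second order, process by process, and the instantaneous terms are cancelled by normalization terms chosen for that purpose. To our knowledge, no null-plane splitting formula has been shown to give covariant results at arbitrary order.

In this paper we obtain such a formula (Theorem 1), and deduce from it the equality of the two scattering operators at all orders (Theorem 2). The subtracted functions of the longitudinal momenta are computed from the causal distribution, with no covariant amplitude as input. No cut-off is imposed on the loop momenta, and no external momenta or vacuum terms are excluded. Then we show that the result does not depend on the method: kinematical covariance and a regularity condition already force locality and Lorentz's covariance (Theorem 3).

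The counting of powers that we use is the familiar one by twist \cite{Gross,Jaffe}, which corresponds to the transverse power counting of Ref.~\cite{Wilson}. Our contribution is the proof that it solves the null-plane splitting problem. We begin by fixing the framework and stating the results taken from the literature.

\subsection{Null-plane causal perturbation theory}

We write $x^\pm=(x^0\pm x^3)/\sqrt2$ and $px=p_+x^++p_\perp x^\perp+p_-x^-$, so that $p^2=2p_+p_--p_\perp^2$. The scattering operator is the formal series
\begin{equation}
S(g)=1+\sum_{n=1}^{\infty}\frac{1}{n!}\int dX\,T_n(X)\,g(x_1)\cdots g(x_n)\ ,
\end{equation}
with $X=\{x_1,\dots,x_n\}$ and $g\in\mathscr S(\mathbb R^4)$. The coefficients of $S(g)^{-1}$ are denoted by $\widetilde T_n$. As in Ref.~\cite{APYukawa}, we take
\begin{equation}\label{T1}
T_1(x)=-i\mathfrak g\normord{\overline\psi(x)\gamma^5\psi(x)}\varphi(x)\ .
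\end{equation}
The fermion mass is $m_1$, the meson mass is $m_2$, and $\mu:=\min(m_1,m_2)$.

Each $T_n$ is a sum of Wick's monomials multiplied by translation invariant, tempered numerical distributions $t$. To make these unambiguous one constructs, as usual \cite{EG}, the $n$-point distributions of all the sub-monomials of $T_1$ at once. They are graded symmetric, a factor $1$ in them can be omitted, and the $t$'s are their vacuum expectation values. The symbol $T_n$ will stand for this family, and the signs from permutations of fermions will be implicit. We put $N=n-1$ and $x_n=0$, so that $t\in\mathscr S'(\mathbb R^{4N})$, with
\begin{equation}
\hat t(p)=(2\pi)^{-2N}\int dx\,t(x)\,e^{i\sum_jp_jx_j}\ .
\end{equation}
Symbols such as $x^+$ or $p_-$ denote the lists of the $N$ corresponding components.

Causality is the factorization
\begin{equation}\label{caus}
T_n(X_1\cup X_2)=T(X_2)T(X_1)\ .
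\end{equation}

\textbf{Definition:} \textit{A sequence $(T_n)$ as above is a \underline{null-plane solution} if Eq.~\eqref{caus} holds wherever all the points of $X_2$ have larger $x^+$ than all those of $X_1$. It is an \underline{instant solution} if Eq.~\eqref{caus} holds wherever no point of $X_2$ lies in the closed past cone of a point of $X_1$.} $\square$

Every instant solution is thus a null-plane solution. The converse is false, as the instantaneous terms show. The numerical distributions which differ only by their spinor indices form a multiplet in a finite-dimensional representation $\mathsf D$ of $SL(2,\mathbb C)$. We call a solution ``covariant'' if
\begin{equation}\label{cov}
\hat t(\Lambda p)=\mathsf D(\Lambda)\hat t(p)
\end{equation}
for all $\Lambda$ and all multiplets.

The inductive step starts from the subsidiary distributions
\begin{align}
R'_n&=\sum_{I}T(X\setminus X_I)\widetilde T(X_I)\ ,\nonumber\\
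A'_n&=\sum_{I}\widetilde T(X_I)T(X\setminus X_I)\ ,\label{subs}
\end{align}
where $I$ runs over the non-empty subsets of $\{1,\dots,N\}$ and $X_I=\{x_j\,|\,j\in I\}$. They contain only lower orders. The retarded, advanced and causal distributions are
\begin{gather}
R_n=T_n+R'_n\ ,\quad A_n=T_n+A'_n\ ,\nonumber\\
D_n=R_n-A_n=R'_n-A'_n\ ,\label{RAD}
\end{gather}
with numerical parts $r$, $a$ and $d=r-a$. One knows $d$ and has to find $r$.

A distribution $u\in\mathscr S'(\mathbb R^{4N})$ has singular order at most $\omega$ at the origin if, for each $\epsilon>0$, the family
\begin{equation}\label{order}
u_s(x):=s^{4N+\omega+\epsilon}u(sx)\ ,\quad 0<s\le1\ ,
\end{equation}
is bounded in $\mathscr D'$. We say that a solution ``obeys power counting'' if the coefficient of a monomial with $n_\varphi$ meson and $n_\psi$ fermion fields has singular order at most
\begin{equation}\label{omega}
\omega=4-n_\varphi-\tfrac32n_\psi\ .
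\end{equation}
Only even $n_\psi$ occur. We shall use the following form of Epstein and Glaser's theorem \cite{EG,Scharf,Duetsch}:

(E1) A covariant instant solution given up to order $n-1$ can be extended to order $n$. For any such extension, $r$ and $a$ are tempered and covariant, and are supported in $K^+$ and $K^-$, respectively, where $K^\pm:=(\overline V{}^\pm)^N$.

(E2) If the lower orders obey power counting, the extension can be chosen so that $t$, $r$ and $a$ have singular order at most $\omega$. Two such extensions differ, in momentum space, by covariant polynomials of degree at most $\omega$.

Finally, we recall the splitting rule of null-plane CPT. Let $\bar p=(p_+;p_\perp)$, and let $c=(c_+;c_\perp)$ be a multi-index for these $3N$ variables. The central solution of Refs.~\cite{AP,APYukawa} is
\begin{align}
\frac{i}{2\pi}\int\frac{dk}{k+i0^+}\Big\{&\hat d(p_+-k;p_\perp;p_-)\nonumber\\
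&-\sum_{|c|\le\omega_-}\frac{\bar p^{\,c}}{c!}D^c\hat d(-k;0_\perp;p_-)\Big\}\ .\label{old}
\end{align}
Here $k$ is subtracted from every $p_{j+}$. The number $\omega_-$ is defined by scaling $x^+$ and $x^\perp$ at the same rate, and for Yukawa's model it is taken there to equal $\omega$.

\section{Singular order at the $x^-$-axis}

The plane $x^+=0$ touches the light-cone along the $x^-$-axis, and on the cone $x^+=(x^\perp)^2/2x^-$. This suggests approaching the axis by the transformation
\begin{equation}
Z_sx:=(s^2x^+;sx^\perp;x^-)\ ,
\end{equation}
which leaves $K^\pm$ invariant and has Jacobian $s^{4N}$.

\textbf{Definition:} \textit{A distribution $u\in\mathscr S'(\mathbb R^{4N})$ has \underline{twist order} at most $\tau$ at the $x^-$-axis if, for each $\epsilon>0$, the family $s^{4N+\tau+\epsilon}u(Z_sx)$, $0<s\le1$, is bounded in $\mathscr S'$. The \underline{weight} of a multi-index is $[c]:=2|c_+|+|c_\perp|$.} $\square$

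The twist order can be bounded without calculating any distribution. The reason is that $Z_s$ is a dilation composed with a longitudinal boost:
\begin{equation}\label{key}
Z_sx=sB_sx\ ,\quad B_\lambda x:=(\lambda x^+;x^\perp;\lambda^{-1}x^-)\ .
\end{equation}
Decompose $\psi$ into its ``good'' part $\frac12\gamma^-\gamma^+\psi$ and its ``bad'' part $\frac12\gamma^+\gamma^-\psi$, and $\overline\psi$ into their adjoints. This diagonalizes the boosts. Let $u$ be a component of a covariant multiplet which multiplies $n_{\rm g}$ good and $n_{\rm b}$ bad fields. Then Eq.~\eqref{cov} gives, for $\lambda>0$:
\begin{equation}\label{h}
\hat u(\lambda p_+;p_\perp;\lambda^{-1}p_-)=\lambda^h\hat u(p)\ ,\quad h=\frac{n_{\rm g}-n_{\rm b}}{2}\ .
\end{equation}
For example, $\overline\psi\gamma^+\psi$ contains two good fields, and its coefficient in $\overline\psi\slashed p\psi$ is $p_+$, with $h=1$. In position space Eq.~\eqref{h} reads $u(B_\lambda x)=\lambda^{-h}u(x)$, hence
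\begin{equation}\label{scal}
u(Z_sx)=s^{-h}u(sx)\ .
\end{equation}

Since the axis is not compact, we need the bound \eqref{order} in $\mathscr S'$. For tempered $u$ this is automatic, by a standard dyadic argument. Define $u_\sigma$ by Eq.~\eqref{order} for all $\sigma>0$. There are $C$ and $M$ such that
\begin{equation}
|\langle u_\sigma,f\rangle|\le C(1+\sigma)^M\|f\|_{C^M}
\end{equation}
for all $f$ supported in the ball $|x|\le2$. This follows from Banach-Steinhaus' theorem for $\sigma\le1$, and from temperedness for $\sigma\ge1$. With a dyadic partition of unity, any $f\in\mathscr S$ is a sum $\sum_{l\ge0}f_l(2^{-l}x)$, where the $f_l$ are supported in that ball and $\|f_l\|_{C^M}$ decreases faster than any power of $2^{-l}$. Therefore
\begin{equation}
\langle u_s,f\rangle=\sum_{l\ge0}2^{-l(\omega+\epsilon)}\langle u_{2^ls},f_l\rangle
\end{equation}
is bounded for $0<s\le1$.

Joining this with Eqs.~\eqref{omega} and \eqref{scal}, we obtain:

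\textbf{Lemma 1:} \textit{The components of the distributions $r$, $a$ and $d$ of (E2) have twist order at most}
\begin{equation}\label{tau}
\tau:=\omega+h=4-n_\varphi-n_{\rm g}-2n_{\rm b}\ .\quad\square
\end{equation}

Thus $\tau$ is four minus the twist of the Wick's monomial, whatever the order $n$. The cases with $\tau\ge0$ are listed in Table~\ref{tab}.

\begin{table}[b]
\caption{\label{tab}Monomials with non-negative $\tau$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n_{\rm g}$&$n_{\rm b}$&$n_\varphi$&$\omega$&$\tau$\\ \hline
0&0&$0,\dots,4$&$4-n_\varphi$&$4-n_\varphi$\\
2&0&$0,1,2$&$1-n_\varphi$&$2-n_\varphi$\\
1&1&$0,1$&$1-n_\varphi$&$1-n_\varphi$\\
0&2&0&1&0\\
4&0&0&$-2$&0
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Radiative corrections of arbitrary order}\label{sec:split}

Suppose that $T_1,\dots,T_{n-1}$ form a covariant instant solution which obeys power counting. Let $d$ be a component of the causal distribution of order $n$, and let $d=r-a$ be a splitting given by (E2). The distributions $r$ and $a$ serve only for the proof, and will not appear in the splitting formula.

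As always in CPT, the product by Heaviside's function is defined as a limit. Let $\chi$ be smooth, with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=1$ for $t\ge1$. We put
\begin{equation}\label{ds}
d_s(x):=\chi\big(\ell(x)/s^2\big)\,d(x)\ ,\quad \ell(x):=\sum_{j=1}^Nx_j^+\ .
\end{equation}
In momentum space this is the convolution
\begin{equation}\label{dshat}
\hat d_s(p)=\frac{i}{2\pi}\int dk\,\frac{\rho(s^2k)}{k+i0^+}\,\hat d(p_+-k;p_\perp;p_-)\ ,
\end{equation}
where $\rho(k)=\int dt\,\chi'(t)e^{ikt}$ belongs to $\mathscr S$ and $\rho(0)=1$.

Write $p_I=\sum_{j\in I}p_j$, and choose a purely transverse point $q=(0;q_\perp;0)$ such that
\begin{equation}\label{qcond}
\mu^2+q_{I\perp}^2>0\quad\text{for all }I\ne\emptyset\ .
\end{equation}
For massive fields one can take $q=0$. Our subtraction operator is
\begin{equation}\label{M}
\mathcal M_\tau F(p):=\sum_{[c]\le\tau}\frac{(\bar p-\bar q)^c}{c!}D^cF(0;q_\perp;p_-)\ ,
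\end{equation}
which is zero for $\tau<0$. It is defined on every distribution $F$ which, after smearing in $p_-$ with any test function of compact support, is a smooth function of $\bar p$ near $\bar q$. We have
\begin{equation}\label{dec}
d_s=r-e_s\ ,\quad e_s:=\big[1-\chi(\ell/s^2)\big]r+\chi(\ell/s^2)a\ .
\end{equation}
We shall see that $\mathcal M_\tau$ is defined on both $\hat r$ and $\hat e_s$, hence on $\hat d_s$, and we shall calculate its action on each.

\subsection{The normalization line}\label{sec:line}

First we recall the standard argument \cite{EG} for the analyticity of $\hat r$ in the open set
\begin{equation}
\Omega:=\{p\ |\ p_I^2<\mu^2\text{ for all }I\ne\emptyset\}\ .
\end{equation}
By Eqs.~\eqref{subs} and \eqref{RAD}, $d$ is a sum over $I$ of vacuum expectation values of graded commutators of $T(X\setminus X_I)$ with $\widetilde T(X_I)$. Insert a complete set of states between the two factors. The vacuum term cancels in the commutator, or vanishes if the factors are fermionic. All the other states have squared momentum at least $\mu^2$, so the term labelled by $I$ has Fourier's transform supported in $p_I^2\ge\mu^2$. Hence $\hat r=\hat a$ in $\Omega$.

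Because of their supports in position space, $\hat r$ and $\hat a$ are boundary values of functions holomorphic in the opposite tubes $\operatorname{Im}p_j\in V^\pm$. By the edge-of-the-wedge theorem \cite{SW}, they are real-analytic on any open set on which they agree. So $\hat r$ is analytic in $\Omega$. This argument does not use power counting.

On the line $(0;q_\perp;p_-)$ we have $p_I^2=-q_{I\perp}^2$. By Eq.~\eqref{qcond} the whole line lies in $\Omega$, including $p_-=0$. The functions
\begin{equation}
P_c(p_-):=D^c\hat r(0;q_\perp;p_-)
\end{equation}
are therefore smooth on $\mathbb R^N$. Differentiating Eq.~\eqref{h} we find:
\begin{equation}
P_c(\lambda p_-)=\lambda^{|c_+|-h}P_c(p_-)\ ,\quad\lambda>0\ .
\end{equation}
A homogeneous function which is smooth at the origin is a homogeneous polynomial, and is zero if its degree is negative. Consequently, $(\bar p-\bar q)^cP_c(p_-)$ is a homogeneous polynomial in all the components of $p-q$, of degree
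\begin{equation}
|c|+|c_+|-h=[c]-h\ .
\end{equation}
These polynomials, divided by $c!$, make up Taylor's series of $\hat r$ at $q$. The condition $[c]\le\tau=\omega+h$ selects exactly those of degree at most $\omega$. Thus
\begin{equation}\label{MP}
\mathcal M_\tau\hat r=\mathcal P_\omega\hat r\ ,
\end{equation}
where $\mathcal P_\omega\hat r$ is the ordinary Taylor's polynomial of degree $\omega$, in all $4N$ variables, at the point $q$. It is zero if $\omega<0$.

The distribution
\begin{equation}\label{rq}
\hat r_q:=\hat r-\mathcal P_\omega\hat r
\end{equation}
is, by definition, the retarded part of instant dynamics normalized at $q$. By (E2) it does not depend on the choice of $r$. For $q=0$ it is Epstein and Glaser's central solution.

\subsection{The remainder}

Now we show that $(1-\mathcal M_\tau)\hat e_s$ tends to zero. Fix $0<\epsilon<1$ and define
\begin{align}
E_s(x):={}&s^{4N+\tau+\epsilon}e_s(Z_sx)\nonumber\\
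={}&s^{4N+\tau+\epsilon}\big\{[1-\chi(\ell)]\,r(Z_sx)+\chi(\ell)\,a(Z_sx)\big\}\ .
\end{align}
The step function no longer depends on $s$. By Lemma 1, the family $E_s$, $0<s\le1$, is bounded in $\mathscr S'$, hence bounded by a single semi-norm of $\mathscr S$. Also:
\begin{equation}\label{eE}
\hat e_s(p)=s^{-\tau-\epsilon}\widehat E_s(s^2p_+;sp_\perp;p_-)\ .
\end{equation}

The first term of $E_s$ is supported in $K^+\cap\{\ell\le1\}$, and the second one in $K^-\cap\{\ell\ge-1\}$. In $K^\pm$ all the $x_j^+$ have the same sign and $(x_j^\perp)^2\le2x_j^+x_j^-$. So every $E_s$ is supported in the fixed set
\begin{equation}
Q:=\big\{x\ \big|\ |x_j^+|\le1\ ,\ (x_j^\perp)^2\le2|x_j^-|\ \text{ for all }j\big\}\ .
\end{equation}
With $y=(x^+;x^\perp)$ and Euclidean norms, $|y|^2\le2N(1+|x^-|^2)$ on $Q$. Take $\zeta_0\in C_c^\infty(\mathbb R)$ equal to one near $[0,2N]$, and put
\begin{equation}
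\zeta(x):=\zeta_0\left(\frac{|y|^2}{1+|x^-|^2}\right)\ .
\end{equation}
This function has bounded derivatives and equals one near $Q$. On its support, $|y|\le C(1+|x^-|)$.

For $\phi\in\mathscr S(\mathbb R^N)$ let $\check\phi(x^-)=\int dp_-\,\phi(p_-)e^{ip_-x^-}$. On the support of $\zeta$, the rapid decrease of $\check\phi$ in $x^-$ implies rapid decrease in all the variables. Hence $\bar p\mapsto\zeta e^{i\bar py}\check\phi$ is a smooth map into $\mathscr S(\mathbb R^{4N})$, and
\begin{align}
G_s(\bar p):={}&\int dp_-\,\widehat E_s(\bar p;p_-)\phi(p_-)\nonumber\\
={}&(2\pi)^{-2N}\big\langle E_s,\zeta e^{i\bar py}\check\phi\big\rangle
\end{align}
is a smooth function. Each derivative only inserts a component of $iy$ into the test function. Therefore, uniformly in $s$:
\begin{equation}\label{G}
|D^cG_s(\bar p)|\le(1+|\bar p|)^M\|\phi\|_{(c)}\ ,
\end{equation}
for some $M$ and some continuous semi-norms $\|\cdot\|_{(c)}$ of $\mathscr S(\mathbb R^N)$. In particular, $\mathcal M_\tau$ is defined on $\hat e_s$. By Eq.~\eqref{eE}, for every $c$:
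\begin{equation}\label{coef}
D^c\hat e_s(0;q_\perp;p_-)=O\big(s^{[c]-\tau-\epsilon}\big)\quad\text{in }\mathscr S'(\mathbb R^N)\ .
\end{equation}

Suppose that $\tau\ge0$. Expand $G_s(s^2p_+;sp_\perp)$ around $(0;sq_\perp)$ by the ordinary Taylor's formula of degree $\tau$. The increment has length at most $s|\bar p-\bar q|$, so the remainder carries a factor $s^{\tau+1}$. The term with index $c$ carries a factor $s^{[c]}$. The terms with $[c]\le\tau$ are the ones removed by $\mathcal M_\tau$, and for the others $s^{[c]}\le s^{\tau+1}$. Multiplying by $s^{-\tau-\epsilon}$ and using Eq.~\eqref{G}, we get
\begin{equation}\label{rem}
\left|\int dp_-\,\phi\,(1-\mathcal M_\tau)\hat e_s\right|\le s^{1-\epsilon}(1+|\bar p|)^{M'}\|\phi\|'\ ,
\end{equation}
for some $M'$ and some semi-norm $\|\cdot\|'$ independent of $s$. If $\tau\le-1$ there is no subtraction, and Eq.~\eqref{rem} follows directly from Eqs.~\eqref{eE} and \eqref{G}.

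For a general $\Phi\in\mathscr S(\mathbb R^{4N})$, we apply Eq.~\eqref{rem} to $\phi=\Phi(\bar p;\cdot)$ and integrate over $\bar p$. This shows that $(1-\mathcal M_\tau)\hat e_s=O(s^{1-\epsilon})$ in $\mathscr S'(\mathbb R^{4N})$.

\subsection{Comparison with instant dynamics}

By Eqs.~\eqref{dec}, \eqref{MP} and \eqref{rq},
\begin{equation}
(1-\mathcal M_\tau)\hat d_s=\hat r_q-(1-\mathcal M_\tau)\hat e_s\ .
\end{equation}
Writing the left-hand side with Eq.~\eqref{dshat}, we arrive at the splitting formula.

\textbf{Theorem 1:} \textit{Let $T_1,\dots,T_{n-1}$ be a covariant instant solution which obeys power counting, with $m_1,m_2\ge0$. Let $q$ satisfy Eq.~\eqref{qcond}, and let $\tau$ be given by Eq.~\eqref{tau}. Then, for every component $d$ of the causal distribution of order $n$ and every $\chi$, the retarded part of instant dynamics normalized at $q$ is}
\begin{align}
\hat r_q(p)=\lim_{s\to0^+}&\frac{i}{2\pi}\int dk\,\frac{\rho(s^2k)}{k+i0^+}\Big\{\hat d(p_+-k;p_\perp;p_-)\nonumber\\
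&-\sum_{[c]\le\tau}\frac{(\bar p-\bar q)^c}{c!}D^c\hat d(-k;q_\perp;p_-)\Big\}\ .\label{new}
\end{align}
\textit{The restriction to the line is understood after the convolution in $k$. The limit exists in $\mathscr S'(\mathbb R^{4N})$, and the error is $O(s^{1-\epsilon})$ for each $\epsilon>0$.} $\square$

The test functions are not required to vanish where $p_{I-}=0$. So Eq.~\eqref{new} misses no term concentrated at zero longitudinal momentum. It also holds for the vacuum distributions, for which $\tau=4$. For any monomial absent from Table~\ref{tab}, the plain product by $\Theta(\ell)$ already gives the covariant result.

Now let $\mu>0$ and $q=0$. Taylor's polynomial at the origin of a covariant multiplet is covariant. Hence the distribution $R_n-R'_n$ calculated with Eq.~\eqref{new} differs from the extension of (E2) by covariant polynomials of degree at most $\omega$. Such terms are supported at $x_1=\dots=x_n$, so they do not affect Eq.~\eqref{caus}. The same remains true after the usual symmetrization in the $n$ points, and after adding normalization terms of the same kind. The hypothesis of Theorem 1 is then reproduced at order $n$. It holds trivially at first order, and by (E2) those normalization terms exhaust the possible extensions. By induction:

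\textbf{Theorem 2:} \textit{Let $m_1,m_2>0$. Starting from Eq.~\eqref{T1}, construct each $T_n$ by splitting with Eq.~\eqref{new} at $q=0$, subtracting $R'_n$, symmetrizing, and adding, if desired, normalization terms which are covariant polynomials of degree at most $\omega$. Then all the limits exist. The resulting $S(g)$ is covariant, and equals at every order the one built in instant dynamics from the central solution with the same normalization terms. Every covariant instant solution which obeys power counting is obtained in this way.} $\square$

In particular, the mass and coupling constant conditions are imposed with the same constants in both dynamical forms.

\section{Normalization and Lorentz's invariance}

The null-plane axioms admit many other solutions, because they fix $T_n$ only where the $x_j^+$ are not all equal. We now look for conditions which single out the covariant ones, whatever the splitting method. Neither power counting nor commutativity at space-like separation will be assumed.

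Let $H$ be the three-parameter kinematical group generated by the longitudinal boosts and the null rotations $N_v$, $v\in\mathbb R^2$. The latter act on each momentum as
\begin{equation}\label{Nv}
N_vp=\big(p_++v\cdot p_\perp+\tfrac12v^2p_-\,;\ p_\perp+vp_-\,;\ p_-\big)\ .
\end{equation}
We call a distribution in momentum space ``regular'' if it is a smooth function in some neighbourhood of the plane $p_+=p_-=0$. By Subsec.~\ref{sec:line}, the $\hat r$ of a massive covariant instant solution are regular, since this plane lies in $\Omega$.

Consider a multiplet $F$ which is regular, satisfies Eq.~\eqref{cov} for $\Lambda\in H$, and is the Fourier's transform of a tempered distribution supported in $x^+=0$. We determine it in three steps.

(1) \emph{Longitudinal momenta.} A tempered distribution has finite order, so the support condition gives a finite sum
\begin{equation}
F(p)=\sum_bp_+^b\,C_b(p_\perp;p_-)\ .
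\end{equation}
For $p_\perp$ in any bounded open set, the $C_b$ are smooth for small $p_-$, by regularity. For a component of boost weight $h$, Eq.~\eqref{h} gives
\begin{equation}
C_b(p_\perp;\lambda p_-)=\lambda^{|b|-h}C_b(p_\perp;p_-)\ .
\end{equation}
This extends the smoothness to all $p_-$, and shows that $C_b$ is zero or a homogeneous polynomial in $p_-$ of degree $|b|-h$. So $F$ is a polynomial in $p_+$ and $p_-$, with coefficients smooth in $p_\perp$.

(2) \emph{Transverse momenta.} Covariance under Eq.~\eqref{Nv} can be written as
\begin{align}
&F(p_+;p_\perp+vp_-;p_-)\nonumber\\
&\quad=\mathsf D(N_v)F\big(p_+-v\cdot p_\perp-\tfrac12v^2p_-;p_\perp;p_-\big)\ .
\end{align}
The generators of $\mathsf D(N_v)$ are nilpotent, and $F$ is a polynomial in $p_+$. Hence the right-hand side is a polynomial in $v$, of degree less than some $J$ independent of $p$. Fix a transverse direction $\alpha$, and write $z_j=p_{j\alpha}$ and $w_j=p_{j-}$. Differentiating $J$ times with respect to $v_\alpha$ at $v=0$:
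\begin{equation}\label{kill}
\mathcal X^JF=0\ ,\quad\mathcal X:=\sum_jw_j\frac{\partial}{\partial z_j}\ .
\end{equation}
This holds separately for each part $F_L$ of $F$ homogeneous of degree $L$ in $w$. It is the equation of generalized Killing's tensors, whose solutions are known to be polynomials \cite{Nikitin}.

For completeness we show, by induction on $L$ and for all $J$, that $\mathcal X^JF_L=0$ makes $F_L$ a polynomial in $z$ of degree less than $J+L$. For $L=0$, the equation says that all the $z$-derivatives of order $J$ vanish. For $L>0$, we use that $[\partial_{w_j},\mathcal X]=\partial_{z_j}$ commutes with $\mathcal X$:
\begin{align}
\mathcal X^{J+1}\partial_{w_j}F_L&=\partial_{w_j}\mathcal X^{J+1}F_L-(J+1)\partial_{z_j}\mathcal X^JF_L\nonumber\\
&=0\ .
\end{align}
By the inductive hypothesis, $\partial_{w_j}F_L$ has degree less than $(J+1)+(L-1)$ in $z$. Euler's identity $LF_L=\sum_jw_j\partial_{w_j}F_L$ completes the induction. Applying this to both transverse directions, we see that $F$ is a polynomial in all its variables.

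(3) \emph{Dynamical generators.} The group $SL(2,\mathbb C)$ acts on the polynomial multiplets of bounded degree by $F(p)\mapsto\mathsf D(\Lambda)F(\Lambda^{-1}p)$. This representation is finite-dimensional, hence a sum of irreducible ones $(j_1,j_2)$. Complex combinations of the two generators of $N_v$ are the two raising operators. So the part of $F$ in each summand is a multiple of the highest weight vector, on which the boost acts by $\lambda^{\pm(j_1+j_2)}$, the sign being a matter of convention. Invariance under the boost leaves only $j_1=j_2=0$. This last step is the absence of invariant tensors noted by Cohen and Glashow \cite{CG}, whose name for $H$ is $HOM(2)$. We have proven:

\textbf{Lemma 2:} \textit{If the Fourier's transform of a tempered multiplet supported in $x^+=0$ is regular and $H$-covariant, then it is a Lorentz covariant polynomial.} $\square$

Take now a null-plane solution, and suppose that up to order $n-1$ it is a covariant instant solution. Let $T_n^0$ be an extension of those lower orders given by (E1). Near any configuration in which the $x_j^+$ are not all equal, the points can be divided into an earlier set and a later one. There, by Eq.~\eqref{caus}, $T_n$ and $T_n^0$ are the same product of lower orders. They also have the same $R'_n$. Therefore
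\begin{equation}
F:=\hat t-\hat t^{\,0}=\hat r-\hat r^{\,0}
\end{equation}
is the transform of a multiplet supported in $x^+=0$.

If $\mu>0$, $\hat t$ is $H$-covariant and $\hat r$ is regular, Lemma 2 shows that $F$ is a covariant polynomial. If instead $\hat t$ is assumed to be Lorentz covariant, the support of the multiplet $t-t^0$ is a Lorentz invariant subset of $x^+=0$. Each $x_j$ is then orthogonal to all null vectors, so the support is at most the origin, and again $F$ is a covariant polynomial. In both cases $T_n$ differs from $T^0_n$ by covariant terms supported at $x_1=\dots=x_n$, so the solution is a covariant instant one up to order $n$. By induction, and by Subsec.~\ref{sec:line} for the converse:

\textbf{Theorem 3:} \textit{Let $m_1,m_2>0$. For a null-plane solution, given up to any order, the following are equivalent: (i) it is $H$-covariant and all its retarded distributions $\hat r$ are regular; (ii) it is Lorentz covariant; (iii) it is a covariant instant solution.} $\square$

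None of the three requirements in (i) can be dropped. At second order one can add the following terms without violating null-plane causality, and each of them breaks Lorentz's covariance:
\begin{itemize}
\item The principal value of $\gamma^+/p_-$, in fermion's self-energy. It is $H$-covariant, but not regular.
\item The term $p_+p_-$, in meson's self-energy. It is regular and boost invariant, but not invariant under $N_v$.
\item The term $p_-^2$, in meson's self-energy. It is regular and invariant under $N_v$, but not under boosts.
\end{itemize}

Lemma 2 is also useful for massless fields, for which Eq.~\eqref{new} must be used with $q\ne0$. By Eq.~\eqref{rq}, the result can be made covariant by adding a polynomial of degree at most $\omega$, just as in instant dynamics. By the lemma, any polynomial which restores $H$-covariance restores the full covariance.

\section{Meson's and fermion's self-energies}

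We return to second order, with massive fields and $q=0$, to see how Eqs.~\eqref{old} and \eqref{new} differ. The causal distributions to be considered have the form
\begin{equation}
\hat d(p)=\operatorname{sgn}(p_-)\big[\alpha(p^2)+\slashed p\,\beta(p^2)\big]\ .
\end{equation}
For $p_-\ne0$, the substitution $u=p^2-2kp_-$ in Eq.~\eqref{dshat} gives:
\begin{align}
\hat d_s(p)={}&\frac{i}{2\pi}\int du\,\rho\left(s^2\frac{p^2-u}{2p_-}\right)\nonumber\\
&\times\left\{\frac{\alpha(u)+\slashed p\,\beta(u)}{p^2-u+ip_-0^+}-\frac{\gamma^+}{2p_-}\beta(u)\right\}\ .\label{two}
\end{align}

The simplest case is the fermion line in meson-fermion scattering. Apart from the vertex factors, $\beta=\delta(u-m_1^2)$ and $\alpha=m_1\beta$, so Eq.~\eqref{two} tends to
\begin{equation}
\frac{i}{2\pi}\left\{\frac{\slashed p+m_1}{p^2-m_1^2+ip_-0^+}-\frac{\gamma^+}{2p_-}\right\}\ .
\end{equation}
Since $\omega=-1$, Eq.~\eqref{old} makes no subtraction and the instantaneous term remains, as in Ref.~\cite{QED1}. But the coefficient of $\gamma^+$ has $\tau=0$. Eq.~\eqref{new} subtracts its value at $\bar p=0$, which is exactly the instantaneous term. According to Table~\ref{tab}, the only other monomial with $\omega<0\le\tau$ is the one with four good fermion fields, which occurs in the box of Ref.~\cite{Box}.

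For meson's self-energy, $\beta=0$ and \cite{APYukawa}
\begin{equation}
\alpha(u)=\frac{\mathfrak g^2}{2(2\pi)^3}\,u\,\Theta(u-4m_1^2)\sqrt{1-\frac{4m_1^2}{u}}\ .
\end{equation}
Here $\tau=2$, and $p^2$ has weight two. So Eq.~\eqref{new} subtracts the constant term and the term linear in $p^2$:
\begin{equation}\label{mes}
\hat r_0(p)=\frac{i}{2\pi}(p^2)^2\int\frac{\alpha(u)\,du}{u^2(p^2-u+ip_-0^+)}\ .
\end{equation}
This is the dispersion integral evaluated in Ref.~\cite{APYukawa}. Eq.~\eqref{old} with $\omega_-=2$ subtracts, in addition, the terms in $p_+p_\perp$ and $p_+^2$. By Eq.~\eqref{coef}, their coefficients tend to those of $\hat r_0$. The first one vanishes. The second comes from the term $4p_+^2p_-^2$ of $(p^2)^2$. Using
\begin{equation}
\int_{4m_1^2}^{\infty}\frac{du}{u^2}\sqrt{1-\frac{4m_1^2}{u}}=\frac{1}{6m_1^2}\ ,
\end{equation}
we find that Eq.~\eqref{old} gives
\begin{equation}\label{mesold}
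\hat r_0(p)+\frac{i\mathfrak g^2}{3(2\pi)^4m_1^2}\,p_+^2p_-^2\ ,
\end{equation}
which is not covariant.

For fermion's self-energy \cite{APYukawa}:
\begin{align}
\alpha(u)&=-\frac{\mathfrak g^2m_1}{4(2\pi)^3}\,\kappa(u)\ ,\nonumber\\
\beta(u)&=\frac{\mathfrak g^2}{8(2\pi)^3}\left(1+\frac{m_1^2-m_2^2}{u}\right)\kappa(u)\ ,
\end{align}
where $\kappa(u)$ vanishes for $u\le(m_1+m_2)^2$ and is otherwise
\begin{equation}
\kappa(u)=\frac1u\sqrt{[u-(m_1+m_2)^2][u-(m_1-m_2)^2]}\ .
\end{equation}
Now $\tau=2$ for the coefficient of $\gamma^+$, $\tau=1$ for those of $1$ and $\gamma^\perp$, and $\tau=0$ for that of $\gamma^-$. By Theorem 1, these different subtractions combine into the central solution
\begin{equation}\label{fer}
\hat r_0(p)=\frac{i}{2\pi}\,p^2\int du\,\frac{\alpha(u)+\slashed p\,\beta(u)}{u(p^2-u+ip_-0^+)}\ .
\end{equation}
It differs from the dispersion integral of Ref.~\cite{APYukawa} by a constant multiple of $\slashed p$, which is a normalization term.

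Eq.~\eqref{old} with $\omega_-=1$, on the other hand, fails to subtract the term $\gamma^+p_\perp^2$. At $p_+=0$ only the last term of Eq.~\eqref{two} contributes to the coefficient of $\gamma^+$, and there $\rho$ depends on $p_\perp^2+u$. We differentiate with respect to $p_\perp^2$ at zero and integrate by parts in $u$. Since $\beta$ vanishes at the threshold and $\beta'$ is integrable, the term left over is
\begin{align}
&\lim_{s\to0^+}\frac{i\gamma^+p_\perp^2}{4\pi p_-}\int du\,\rho\left(-\frac{s^2u}{2p_-}\right)\beta'(u)\nonumber\\
&\qquad=\frac{i\mathfrak g^2}{16(2\pi)^4}\,\frac{\gamma^+p_\perp^2}{p_-}\ .\label{ferold}
\end{align}
So a pole at $p_-=0$ can arise in the splitting of a loop distribution, although the distribution itself contains none.

The terms in Eqs.~\eqref{mesold} and \eqref{ferold} do not appear in Ref.~\cite{APYukawa}, because there a suitable polynomial is factored out of each causal distribution before the splitting. That step relies on the explicit form of $\hat d$. Eq.~\eqref{new} requires no such preparation.

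\section{Conclusions}

Null-plane CPT, with the subtractions counted by twist, reproduces the scattering operator of Yukawa's model in instant dynamics at every order. Both parts of the proof rest on the longitudinal boost. It turns the scaling at the $x^-$-axis into the scaling at the origin, and it turns the subtraction along a line into the subtraction at a point. Moreover, for massive fields, kinematical covariance and regularity at purely transverse momenta reduce the arbitrary functions allowed by the null-plane axioms to the usual covariant polynomials.

The form of the vertex entered the general proofs only through the values of $\omega$ and $h$. They therefore apply also to the scalar Yukawa's model, and to the other Lorentz invariant polynomial interactions of fields of spin $0$ and $1/2$.

Our statements concern the formal series $S(g)$. They do not address its convergence, nor Hamiltonians with a truncated Fock's space. Gauge fields in the null-plane gauge are not covered either, since their commutation distribution contains non-local and non-covariant terms.

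\begin{thebibliography}{99}

\bibitem{Yukawa} H. Yukawa, Proc. Phys.-Math. Soc. Jpn. \textbf{17}, 48 (1935).

\bibitem{ChangYan} S.-J. Chang and T.-M. Yan, Phys. Rev. D \textbf{7}, 1147 (1973).

\bibitem{Burkardt} M. Burkardt and A. Langnau, Phys. Rev. D \textbf{44}, 3857 (1991).

\bibitem{Karmanov} V. A. Karmanov, J.-F. Mathiot and A. V. Smirnov, \emph{Regularization of fermion self-energy and electromagnetic vertex in Yukawa model within light-front dynamics}, arXiv:hep-th/0612163.

\bibitem{Box} B. L. G. Bakker, J. K. Boomsma and C.-R. Ji, \emph{The box diagram in Yukawa theory}, arXiv:hep-th/0610309.

\bibitem{Wilson} K. G. Wilson, T. S. Walhout, A. Harindranath, W.-M. Zhang, R. J. Perry and S. D. G{\l}azek, Phys. Rev. D \textbf{49}, 6720 (1994), arXiv:hep-th/9401153.

\bibitem{Ligterink} N. E. Ligterink and B. L. G. Bakker, Phys. Rev. D \textbf{52}, 5917 (1995); \textbf{52}, 5954 (1995).

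\bibitem{Schoonderwoerd} N. C. J. Schoonderwoerd and B. L. G. Bakker, Phys. Rev. D \textbf{57}, 4965 (1998); \textbf{58}, 025013 (1998), arXiv:hep-ph/9801433.

\bibitem{Paston} S. A. Paston and V. A. Franke, Theor. Math. Phys. \textbf{112}, 1117 (1997), arXiv:hep-th/9901110.

\bibitem{APS} O. A. Acevedo, B. M. Pimentel and D. E. Soto, PoS \textbf{LC2019}, 021 (2020).

\bibitem{AP} O. A. Acevedo and B. M. Pimentel, \emph{Null-plane causal perturbation theory}, Eur. Phys. J. Plus \textbf{137} (2022).

\bibitem{EG} H. Epstein and V. Glaser, Ann. Inst. H. Poincar\'e A \textbf{19}, 211 (1973).

\bibitem{Scharf} G. Scharf, \emph{Finite Quantum Electrodynamics: The Causal Approach}, 2nd ed. (Springer, Berlin, 1995).

\bibitem{APYukawa} O. A. Acevedo and B. M. Pimentel, \emph{Radiative corrections in the Yukawa model within the null-plane causal perturbation theory framework}, arXiv:2104.02589.

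\bibitem{QED1} O. A. Acevedo and B. M. Pimentel, \emph{Quantum electrodynamics in the null-plane causal perturbation theory}, arXiv:2207.11626.

\bibitem{QED2} O. A. Acevedo and B. M. Pimentel, \emph{Quantum electrodynamics in the null-plane causal perturbation theory II}, arXiv:2211.07784.

\bibitem{QED3} O. A. Acevedo and B. M. Pimentel, Eur. Phys. J. C \textbf{85}, 977 (2025).

\bibitem{Gross} D. J. Gross and S. B. Treiman, Phys. Rev. D \textbf{4}, 1059 (1971).

\bibitem{Jaffe} R. L. Jaffe, \emph{Spin, twist and hadron structure in deep inelastic processes}, arXiv:hep-ph/9602236.

\bibitem{Duetsch} M. D\"utsch, \emph{From Classical Field Theory to Perturbative Quantum Field Theory} (Birkh\"auser, Cham, 2019).

\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That} (Benjamin, New York, 1964), Chap.~2.

\bibitem{Nikitin} A. G. Nikitin, \emph{Generalized Killing tensors of arbitrary rank and order}, Ukr. Math. J. \textbf{43}, 734 (1991).

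\bibitem{CG} A. G. Cohen and S. L. Glashow, Phys. Rev. Lett. \textbf{97}, 021601 (2006).

\end{thebibliography}

\end{document}
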